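\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\hf}{[\tfrac12]}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\topo}{\mathrm{top}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Witt}{\mathrm{Witt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Diff}{\mathrm{Diff}}
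\newcommand{\Susp}{\operatorname{Susp}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Bivariant Gysin classes for Witt bundles]{Bivariant Gysin classes for Witt bundles\\ and their composites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albin, Banagl and Piazza compared the analytic and topological Gysin maps in K-homology, away from $2$, for bundles with smooth fiber and compact Lie structure group. We remove both hypotheses. The fiber may be any closed oriented smoothly stratified Witt space, and the structure group its full group of oriented stratified diffeomorphisms. We construct a topological Gysin class for such a bundle and identify it with the class of the fiberwise signature operator in KK-theory. This gives a families index theorem and the invariance of the analytic class under fiberwise homeomorphisms. We then show that the Gysin class of a composite of smooth Witt bundles and normally nonsingular inclusions depends only on the composite oriented map, which settles a problem left open by the same authors. An example shows that this fails for topological tubular neighborhoods.
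\end{abstract}

\maketitle

\section{Introduction}

A closed oriented smoothly stratified Witt space $X$ of dimension $n$ has two fundamental classes in K-homology with $2$ inverted: the Siegel--Sullivan class $\Delta(X)\in\KO^\topo_n(X)\hf$, and the normalized class of the signature operator,
\[ \sign_K(X)=2^{-\lfloor n/2\rfloor}[D^\sign_X]\in\K^\an_n(X)\hf . \]
Albin, Banagl and Piazza proved in \cite[Thm.~7.6]{Part1} that
\begin{equation}\label{equ.absolute}
\lambda\Delta(X)=\sign_K(X),\qquad \lambda=\Phi\circ c\circ(\Psi^2)^{-1}.
\end{equation}
Here $\Psi^2$ is the stable Adams operation, $c$ is complexification, and $\Phi$ identifies topological with analytic K-homology. They also attached a Kasparov class $\Sigma(f)$ to every $f:X\to Y$ that is an oriented smooth bundle with Witt fibers or an oriented smooth normally nonsingular inclusion. When $X$ and $Y$ are closed oriented Witt spaces, they showed \cite[\S\S5, 6]{Part1} that
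\begin{equation}\label{equ.preserve}
\Sigma(f)\otimes\sign_K(Y)=\sign_K(X).
\end{equation}
The main result of the sequel \cite[Thms.~5.2 and 7.4]{Part2} concerns the analytic Gysin map $f^!_\an=\Sigma(f)\otimes-$. It says that
\begin{equation}\label{equ.old}
\lambda\circ f^!_\topo=f^!_\an\circ\lambda
\end{equation}
for normally nonsingular inclusions, and for bundles whose fiber is a smooth manifold and whose structure group is a compact Lie group. The two restrictions come from the topological side, where the Gysin map is built from a vertical normal bundle. A singular fiber has no normal bundle.

In this paper we treat an arbitrary bundle $p:X\to B$ whose fiber is a closed oriented smoothly stratified Witt space $W$ of dimension $d$, and whose structure group is the group of all orientation preserving stratified diffeomorphisms of $W$. The base is a compact Euclidean neighborhood retract (ENR), for instance a finite CW-complex. We construct a class $\Delta(p)$ in the Fulton--MacPherson bivariant theory of $\KO\hf$ which takes the place of the Sullivan class of the vertical normal bundle. The map $\lambda$ has a bivariant extension $\Lambda$, and our first main result (Theorem~\ref{thm.main}) is that
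\begin{equation}\label{equ.new}
\Sigma(p)=\Lambda\Delta(p)\quad\text{in}\quad\KK^d(C(X),C(B))\hf .
\end{equation}
Letting both sides act on K-homology gives \eqref{equ.old} for all these bundles. Letting them act on K-theory gives a topological formula, including odd torsion, for the index of a family of twisted signature operators on Witt spaces (Corollary~\ref{cor.index}). It also follows that $\Sigma(p)$ is invariant under oriented fiberwise homeomorphisms, which need not respect the strata (Corollary~\ref{cor.homeo}).

Our second main result concerns composites. In \cite[Remark~1.1]{Part1} it is left open whether $\Sigma(i)\otimes\Sigma(p)$ is independent of the factorization of a map $f=p\circ i$ into a normally nonsingular inclusion and a Witt bundle. The argument of Connes and Skandalis for manifolds does not apply, because the diagonal of a singular space is not normally nonsingular. We prove independence for factorizations of any length (Theorem~\ref{thm.chains}): if $f=f_l\circ\dots\circ f_1$ and every $f_k$ is a smooth Witt bundle or a smooth oriented normally nonsingular inclusion of compact pseudomanifolds, then
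\[ \Sigma(f)=\Sigma(f_1)\otimes\dots\otimes\Sigma(f_l) \]
depends only on the oriented map $f$. Smoothness is needed here. We exhibit an inclusion of closed Witt spaces with two topological tubular neighborhoods that give different Gysin maps (Theorem~\ref{thm.example}).

The idea behind \eqref{equ.new} is that $B$ is a retract of a closed manifold $M$. The pullback of the bundle to $M$ can be smoothed, and Poincar\'e duality on $M$ then reduces \eqref{equ.new} to \eqref{equ.absolute} for the total space. The only index theoretic results we take from \cite{Part1} are \eqref{equ.absolute} and the case of \eqref{equ.preserve} in which $f$ is a bundle over a manifold. For composites, we make the retraction transverse to two factorizations at once. The resulting fiber product depends only on $f$, and its fundamental class determines both Gysin classes.

For smooth fibers, \eqref{equ.new} is a form of the Atiyah--Singer families theorem \cite{AS71}; see Connes--Skandalis \cite{CS84} and Hilsum \cite{Hil89} for bivariant versions. Topological transfers for block bundles with manifold fibers are due to Banagl \cite{Ban24,Ban26}, and Randal-Williams \cite{RW22} proved a family signature theorem in $\KO\hf$ for such bundles. For singular fibers, Albin and Gell-Redman \cite{AGR23} computed the Chern character of the families index. We shall need a local form of the topological invariance of $\Delta(X)$. Topological invariance was announced by Cappell, Shaneson and Weinberger \cite{CSW91}, and we do not claim it as new. We include a proof of the form we need, following Gromov's variant \cite{Gro96} of Novikov's argument \cite{Nov65}.

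Section~\ref{sec.bivariant} recalls the bivariant theory and defines $\Lambda$. Section~\ref{sec.siegel} extends the Siegel--Sullivan class to spaces that are only stably triangulable. In Section~\ref{sec.bundles} we discuss Witt bundles, and in Section~\ref{sec.compat} we prove \eqref{equ.new}. Section~\ref{sec.chains} treats composites, and Section~\ref{sec.example} contains the example.

\subsection{Notation}
Spaces, other than topological groups and principal bundles, are homeomorphic to closed subsets of Euclidean spaces. We write $\gamma=c\circ(\Psi^2)^{-1}$, a morphism of ring spectra, and abbreviate
\[ \KK_d(X,B)=\KK^d(C_0(X),C_0(B))\hf . \]
A proper map $g:B'\to B$ has a class $[g]\in\KK_0(B,B')$, and $g_*=[g]\otimes-$. The pullback of a space $X$ over $B$ is $g^*X$, with canonical map $\widetilde g:g^*X\to X$. The total space of a vector bundle $\nu$ is $E\nu$. Products obey the Koszul sign rule, Gysin classes act from the left, and total spaces are oriented fiber first. The signs of Thom classes and suspensions are chosen so that they carry fundamental classes of manifolds to fundamental classes.

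\tableofcontents

\section{Bivariant classes}\label{sec.bivariant}

\subsection{The theory of Fulton and MacPherson}
Let $h^*$ be the cohomology theory represented by $\KO\hf$. Given a map $X\to B$, choose a closed embedding $X\subset\real^s\times B$ over $B$ and put
\[ h^i(X\to B)=h^{i+s}\bigl(\real^s\times B,(\real^s\times B)\setminus X\bigr),\qquad h_n(X)=h^{-n}(X\to\pt). \]
We recall the following from \cite[Part~I, \S\S3, 4]{FM81}. These groups do not depend on the embedding. Their elements can be restricted to open subsets of $X$, pulled back along any map $B'\to B$, and pushed forward along proper maps. There is an associative product
\[ h^i(X\to Y)\otimes h^{i'}(Y\to Z)\lra h^{i+i'}(X\to Z), \]
which is compatible with pullbacks and satisfies the projection formula $\theta\cdot g_*a=\widetilde g_*(g^*\theta\cdot a)$. If $\alpha$ and $\beta$ are classes for $f:X\to B$ and $g:B'\to B$, and one of them has even degree, then
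\begin{equation}\label{equ.commute}
g^*\alpha\cdot\beta=f^*\beta\cdot\alpha .
\end{equation}

The group $h_n(X)$ is Borel--Moore homology. For a compact ENR it is $\KO^\topo_n(X)\hf$. If $X$ and $B$ are compact ENRs and $\rho:U\to X$ is a retraction of an open neighborhood in $\real^s\times B$, then
\begin{equation}\label{equ.cap}
\theta\cdot a=\rho_*(\theta\cap\Susp a),\qquad \theta\in h^*(X\to B),\ a\in h_*(B).
\end{equation}
If $M$ is a closed oriented $m$-manifold, or an open subset of one, then for every map $X\to M$ Poincar\'e duality gives an isomorphism
\begin{equation}\label{equ.pd}
-\cdot\Delta(M):h^i(X\to M)\xrightarrow{\ \cong\ }h_{m-i}(X).
\end{equation}

An \emph{oriented normally nonsingular inclusion} is a closed inclusion $j:X\to Y$ together with a tubular neighborhood, that is, an extension of $j$ to an open embedding $E\nu\to Y$, where $\nu$ is an oriented vector bundle over $X$. If $\nu$ has rank $r$, Sullivan's Thom class $\Delta(\nu)\in h^r(X\to E\nu)$ gives by excision a class $\Delta(j)\in h^r(X\to Y)$. Thom classes are natural and are multiplicative under direct sums.

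\subsection{The homomorphism $\Lambda$ to KK-theory}
We first show that a Kasparov class is detected by a single K-homology class, once a parameter space is allowed.

\begin{lemma}\label{lem.detect}
Let $B$ be a compact ENR. There are a closed oriented manifold $M$ of even dimension and maps $\iota:B\to M$, $g:M\to B$ with $g\iota=\id$ such that, for every compact $X$, the map
\[ \KK_*(X,B)\lra\K^\an_*(X\times M)\hf,\qquad \xi\longmapsto(\xi\times1_M)\otimes(g,\id)_*\sign_K(M), \]
is injective.
\end{lemma}

\begin{proof}
Embed $B$ in $\real^m$ with $m$ even, as a retract of a compact neighborhood $N$ with smooth boundary. Let $M\subset\real^{m+1}$ be the boundary of $N\times[0,1]$, with corners rounded. Then $B$ is a retract of $M$. The spinor bundle of the hypersurface $M$ is trivial of rank $2^{m/2}$. The signature operator is the spin Dirac operator twisted by this bundle, so $\sign_K(M)$ is, up to sign, the Dirac class.

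The map in question is the composite
\[ \KK_*(X,B)\xrightarrow{\ \otimes[g]\ }\KK_*(X,M)\lra\K^\an_*(X\times M)\hf, \]
where the second arrow is the product with the image of $\sign_K(M)$ under the diagonal. The first arrow has the left inverse $\otimes[\iota]$. The second is the Poincar\'e duality isomorphism of \cite[\S4]{Kas88}.
\end{proof}

For $\theta\in h^*(X\to B)$, let $\theta_T\in h^*(X\times T\to B\times T)$ denote its pullback.

\begin{prop}\label{prop.Lambda}
Let $X\to B$ be a map of compact ENRs and let $\theta\in h^{-d}(X\to B)$. There is a unique $\Lambda\theta\in\KK_d(X,B)$ such that
\begin{equation}\label{equ.Lambda}
(\Lambda\theta\times1_T)\otimes\lambda(a)=\lambda(\theta_T\cdot a)
\end{equation}
for all compact ENRs $T$ and all $a\in h_*(B\times T)$. Moreover $\Lambda1=1$ and $\Lambda(\theta\cdot\theta')=\Lambda\theta\otimes\Lambda\theta'$.
\end{prop}

\begin{proof}
Take $\rho:U\to X$ as in \eqref{equ.cap}, with $s$ even. The class $\gamma\theta$ is supported on $X$, so it defines a compactly supported K-theory class on $U$. Let $[[\gamma\theta]]_\rho\in\KK_*(X,U)$ be its product with the class of the proper map $(\rho,\id):U\to X\times U$. Let $i!\in\KK_0(U,\real^s\times B)$ be extension by zero, and let $\alpha_s\in\KK_s(\real^s,\pt)$ be the Dirac class. Put
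\begin{equation}\label{equ.explicit}
\Lambda\theta=[[\gamma\theta]]_\rho\otimes i!\otimes(\alpha_s\times1_B).
\end{equation}
The product of this expression with $1_T$ is the same expression for $\theta_T$. From right to left, the three factors act on K-homology by suspension, by restriction to $U$, and by the cap product with $\gamma\theta$ followed by $\rho_*$. Both $\gamma$ and $\Phi$ respect these operations, so \eqref{equ.Lambda} follows from \eqref{equ.cap}.

Uniqueness follows from Lemma~\ref{lem.detect}, since $(g,\id)_*\sign_K(M)=\lambda\bigl((g,\id)_*\Delta(M)\bigr)$ by \eqref{equ.absolute}. The last two assertions follow from uniqueness.
\end{proof}

\section{Siegel--Sullivan classes and homeomorphisms}\label{sec.siegel}

The fiber products that occur below have no evident triangulation, and the purpose of this section is to give them fundamental classes. We use three known facts.

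\begin{enumerate}[(S1)]
\item The class $\Delta(V)$ of a closed oriented PL Witt space comes from a morphism of ring spectra $\mathrm{MWITT}\to\KO\hf$ which is the signature on coefficients \cite{Ban26}. In particular $\Delta(V\times V')=\Delta(V)\times\Delta(V')$. The groups $\Omega^\Witt_n$ vanish unless $4$ divides $n$ \cite{Sie83}.
\item For an oriented PL normally nonsingular inclusion $j:V'\to V$ of closed Witt spaces, one has $\Delta(j)\cdot\Delta(V)=\Delta(V')$ \cite{Ban26}. We use this only for the zero section of a sphere bundle $S(\xi\oplus1)$.
\item A class in the $h$-cohomology of a finite complex is zero if it evaluates to zero on all singular closed oriented $\intg/k$-manifolds, for all odd $k$ \cite{Sul71}, \cite[Ch.~4]{MM79}. Ordinary closed manifolds are included among these.
\end{enumerate}

\subsection{Topological invariance}
Call a space with boundary \emph{locally Witt} if it is covered by finitely many open sets homeomorphic to oriented PL Witt spaces with boundary, all of one dimension, whose orientations agree on overlaps. A \emph{$\intg/k$-space} is a compact space of this kind whose boundary is identified with $k$ copies of a closed one. Bordisms are defined as for $\intg/k$-manifolds.

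\begin{lemma}\label{lem.modk}
The signature of a $4l$-dimensional $\intg/k$-space is invariant modulo $k$ under locally Witt $\intg/k$-bordisms.
\end{lemma}

\begin{proof}
On the interior of each chart, the rational middle perversity intersection complex and its self-duality depend only on the oriented topological space, up to a unique isomorphism that is the identity at manifold points \cite[\S\S4, 5.6]{GM83}. These complexes have no local self-extensions of negative degree, so they glue to a self-dual complex \cite[\S3.2]{BBD82}. Write $H^*$ and $H^*_c$ for its hypercohomology, indexed as for manifolds. For an open set $U$ of the interior, of dimension $n$, Verdier duality identifies $H^{n-i}(U)$ with the dual of $H^i_c(U)$. Boundaries are collared by \cite{Bro62}, and on a collar the complex is pulled back from the boundary. For compact $C$ with interior $C^\circ$, the groups $H_c^*(C^\circ)$ are therefore finite dimensional, by constructibility. If $\dim C=4l$, then $\sigma(C)$ is the signature of the pairing on $H^{2l}_c(C^\circ)$.

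If $\dim C=4l+1$, the two maps in the exact sequence
\[ H^{2l}(C^\circ)\lra H^{2l}(\partial C)\lra H_c^{2l+1}(C^\circ) \]
are adjoint up to sign. The image of the first is thus Lagrangian, and $\sigma(\partial C)=0$.

Next let a closed $4l$-dimensional space $D$ be the union of $C_1$ and $C_2$ along their boundaries. Let $A_i\subset H^{2l}(D)$ be the image of $H^{2l}_c(C_i^\circ)$. Then $A_1^\perp$ is the kernel of restriction to $C_1^\circ$, which is $A_2$. Hence $\sigma(D)=\sigma(A_1)+\sigma(A_1^\perp)=\sigma(C_1)+\sigma(C_2)$.

A $\intg/k$-bordism from $V_1$ to $V_2$ has boundary $(V_2\sqcup-V_1)\cup kC'$ for some $C'$. The two preceding paragraphs give $\sigma(V_2)-\sigma(V_1)+k\sigma(C')=0$.
\end{proof}

\begin{thm}\label{thm.topinv}
Let $V_1$ and $V_2$ be closed oriented PL Witt spaces. Suppose that an open subset $U\subset V_1$ is identified with an open subset of $V_2$ by an orientation preserving homeomorphism. Then $\Delta(V_1)$ and $\Delta(V_2)$ have the same restriction to every relatively compact open subset of $U$.
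\end{thm}

\begin{proof}
Let $C\subset U$ be a compact subpolyhedron of $V_1$ whose interior contains the given subset. The one-point compactification $Q$ of this interior is a finite complex. If $q_i:V_i\to Q$ are the collapse maps, it suffices to show that $q_{1*}\Delta(V_1)=q_{2*}\Delta(V_2)$ in $\widetilde h_*(Q)$.

Choose a Spanier--Whitehead duality $\varepsilon:Q\wedge Q^*\to S^{2m+1}$. It turns our two classes into cohomology classes of $Q^*$, to which we apply (S3). Let $k$ be odd, let $f:M\to Q^*$ be a singular $\intg/k$-manifold, and put
\[ G_i=\varepsilon\circ(q_i\wedge f):V_i\times M\lra S^{2m+1}. \]
These two maps agree on $U\times M$ and send the complement of $C\times M$ to the base point $\infty$. In $\widetilde\Omega^\Witt_*(S^{2m+1};\intg/k)$ we can write $[G_i]=[F_i]\times[S^{2m+1}]$. By (S1), the values of the two cohomology classes on $f$ are, up to a common sign, the images of the $[F_i]$ in $h_*(\pt;\intg/k)$. This group vanishes unless the degree is divisible by $4$. In that case (S1) allows us to take the $F_i$ closed, and we must prove that
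\begin{equation}\label{equ.congruence}
\sigma(F_1)\equiv\sigma(F_2)\pmod k .
\end{equation}

By Meyer \cite{Mey73} there is an oriented surface bundle $T\to\Gamma$ over a closed oriented surface with $\sigma(T)=4$. Since $\Gamma\times\real$ is an open subset of $\real^3$, induction shows that $\Gamma^m\times\real$ is an open subset of $\real^{2m+1}=S^{2m+1}\setminus\infty$. Define
\[ \tau:\widetilde\Omega^\Witt_*(S^{2m+1};\intg/k)\lra\Omega^\Witt_{*-1}(\Gamma^m;\intg/k)\lra\intg/k . \]
The first arrow is the Mayer--Vietoris boundary, which cuts along $\Gamma^m$. The second pulls back the bundle $T^m\to\Gamma^m$ and takes the signature. Then
\[ \tau[G_i]=\pm\sigma(F_i\times T^m)=\pm4^m\sigma(F_i), \]
with a sign independent of $i$. As $k$ is odd, it remains to show that $\tau[G_1]=\tau[G_2]$.

The space $\Omega=G_i^{-1}(\Gamma^m\times\real)$ and its proper map to $\Gamma^m\times\real$ do not depend on $i$. Let $t:\Omega\to\real$ be the last coordinate. Choose functions $t_i$ with $|t_i-t|<1$, where $t_i$ is PL for the structure coming from $V_i\times M$. Choose generic values $a_1<-2$ and $a_2>2$. The Mayer--Vietoris boundary of $[G_i]$ is represented by $\{t_i=a_i\}\to\Gamma^m$. The compact set
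\[ \{t_1\geq a_1\}\cap\{t_2\leq a_2\} \]
is a locally Witt $\intg/k$-bordism between these two level sets. Indeed, its open part $\{t<1\}$ is PL for the first structure, and its open part $\{t>-1\}$ is PL for the second. Pulling $T^m$ back to this bordism and applying Lemma~\ref{lem.modk} gives $\tau[G_1]=\tau[G_2]$. This proves \eqref{equ.congruence}.
\end{proof}

\subsection{Stably Witt spaces}
Let $V$ be an oriented PL Witt space without boundary, possibly noncompact. A relatively compact open set $V_0\subset V$ is also open in a closed Witt space, namely the double of a generic sublevel set of a proper PL function $V\to[0,\infty)$. Restriction gives a class in $h_*(V_0)$. By Theorem~\ref{thm.topinv} it depends neither on the choices nor on the triangulation. We write $\Delta(V)$ for this compatible family of classes. \emph{From now on, identities between fundamental classes of noncompact spaces are understood on relatively compact open subsets.}

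An oriented vector bundle $\xi$ over a sublevel set extends over the double, and total spaces of vector bundles over polyhedra can be triangulated. Hence (S2) gives
\begin{equation}\label{equ.thom}
\Delta(\xi)\cdot\Delta(E\xi)=\Delta(V)
\end{equation}
for every oriented vector bundle $\xi$ over $V$.

\begin{defn}
A \emph{stably Witt space} is a space $P$ with an integral Borel--Moore class $[P]$ having the following property. For some oriented vector bundle $\nu$ over $P$, the space $E\nu$ is homeomorphic to an oriented PL Witt space whose fundamental class corresponds to $[P]$ under the Thom isomorphism. We call $[P]$ the orientation, and we set
\[ \Delta(P)=\Delta(\nu)\cdot\Delta(E\nu). \]
\end{defn}

\begin{prop}\label{prop.stable}
Let $P$ be a stably Witt space.
\begin{enumerate}[(i)]
\item The class $\Delta(P)$ depends only on the oriented topological space $P$, and it is compatible with restriction to open subsets.
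\item If $j:P'\to P$ is an oriented normally nonsingular inclusion, then $P'$, with the induced orientation, is stably Witt and $\Delta(j)\cdot\Delta(P)=\Delta(P')$.
\item If $V$ is a closed oriented PL Witt space, then $V\times P$ is stably Witt and $\Delta(V\times P)=\Delta(V)\times\Delta(P)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\nu'$ be a second choice. The space $E=E(\nu\oplus\nu')$ is a vector bundle over $E\nu$ and also over $E\nu'$, so it has two triangulations. By \eqref{equ.thom} and the multiplicativity of Thom classes, each candidate for $\Delta(P)$ equals $\Delta(\nu\oplus\nu')\cdot\Delta(E)$, computed in the corresponding triangulation. No sign appears, because interchanging the summands changes the Thom class and the orientation of $E$ by the same sign. The class $\Delta(E)$ is independent of the triangulation by Theorem~\ref{thm.topinv}. The same theorem gives compatibility with restriction.

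(ii) By (i) we may replace $P$ by the tubular neighborhood $E\nu_j$. Then $\nu$ is pulled back from $P'$, so $E\nu=E(\nu|_{P'}\oplus\nu_j)$. The claim follows from multiplicativity.

(iii) Take $\nu$ of even rank and restrict the product formula in (S1).
\end{proof}

\section{Witt bundles and their analytic Gysin classes}\label{sec.bundles}

We refer to \cite[\S2]{Part1} and \cite[\S2]{ALMP12} for smoothly stratified spaces. Such a space $X$ has a resolution $\res(X)$, a manifold with corners whose boundary hypersurfaces carry compatible fibrations $\phi_H:H\to Y_H$. The bases $Y_H$ are the resolutions of the closures of the singular strata. Stratified diffeomorphisms correspond to diffeomorphisms of resolutions that preserve the boundary fibrations. Products of smoothly stratified spaces are smoothly stratified, products of stratified diffeomorphisms are stratified diffeomorphisms, and $\res(\real^a\times X)=\real^a\times\res(X)$.

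Fix a closed oriented smoothly stratified Witt pseudomanifold $W$ of dimension $d$. Let $\Diff(W)$ be its group of orientation preserving stratified diffeomorphisms, with the $C^\infty$ topology of maps of $\res(W)$.

\begin{defn}
A \emph{Witt bundle} is a fiber bundle $p:X\to B$ over a compact ENR with fiber $W$ and structure group $\Diff(W)$. It is \emph{smooth} if, in addition, $B$ is smoothly stratified and the transition maps are stratified diffeomorphisms, as in \cite[\S5]{Part1}.
\end{defn}

The total space is compact, finite dimensional and locally contractible, so it is again an ENR.

\subsection{Smoothing}
The next lemma is an analogue of the smoothing theorem of M\"uller and Wockel \cite{MW09}. We give a direct proof.

\begin{lemma}\label{lem.smoothing}
Every Witt bundle over a closed manifold $M$ is isomorphic to a smooth one.
\end{lemma}

\begin{proof}
Put $L=\res(W)$. An \emph{interpolation} on $L$ is a smooth map $\mu(x,y,t)\in L$, defined for $(x,y)$ near the diagonal and $t\in[0,1]$, with
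\[ \mu(x,y,0)=x,\qquad\mu(x,y,1)=y,\qquad\mu(x,x,t)=x. \]
We construct interpolations $\mu_H$ on the $Y_H$ and $\mu$ on $L$ such that
\begin{equation}\label{equ.interp}
\mu(x,y,t)\in H\quad\text{and}\quad\phi_H\mu(x,y,t)=\mu_H(\phi_Hx,\phi_Hy,t)\qquad\text{for }x,y\in H,
\end{equation}
and similarly at the boundary of each $Y_H$. We use induction on the dimension. The step is the same for $Y_H$ as for $L$, so assume that all $\mu_H$ are given.

Near an interior point, use linear interpolation in a chart. At a boundary point, let $H$ be the hypersurface through it whose base has the largest dimension. The point has a neighborhood $Y'\times Q$, with $Y'$ open in $Y_H$ and $Q$ a half-ball, in which $H$ is given by the flat face of $Q$, the map $\phi_H$ is the projection, and the other hypersurfaces and their fibrations are pulled back from $Y_H$; see \cite[\S1]{DLR15}. The product of $\mu_H$ with linear interpolation on $Q$ satisfies \eqref{equ.interp} there. Two local solutions $\mu,\mu'$ are patched with a cutoff function $\chi$ by the formula
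\[ \mu'\bigl(\mu(x,y,t),\,\mu'(x,y,t),\,\chi(x)\bigr). \]
This is an interpolation, and it satisfies \eqref{equ.interp} because $\mu_H(b,b,\cdot)=b$. Finitely many such steps give $\mu$.

For $\eta\in\Diff(W)$ close to the identity, put $\eta^{[t]}(x)=\mu(x,\eta x,t)$. This map is $C^1$-close to the identity, preserves each $H$, and covers a map of $Y_H$ with the same properties. So $\eta^{[t]}\in\Diff(W)$. It depends continuously on $(\eta,t)$, it takes smooth families to smooth families, and $\eta^{[0]}=\id^{[t]}=\id$, $\eta^{[1]}=\eta$.

Now consider the principal bundle. Cover $M$ by compact sets $K_1,\dots,K_n$, each of which has a neighborhood carrying a continuous section. Suppose that local sections with smooth transition functions have been chosen near $K'=K_1\cup\dots\cup K_{i-1}$, and let $s$ be a continuous section near $K_i$. It suffices to modify $s$ so that it becomes smooth near $K=K'\cap K_i$. We can then shrink the two neighborhoods and continue the induction.

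Cover $K$ by finitely many small open sets $U_a$, with no point in more than $\dim M+1$ of them. If they are small enough, there are smooth sections $s_a$ over $U_a$ with $s^{-1}s_a$ as close to the identity as we like. Choose cutoffs $\chi_a\in C_c^\infty(U_a,[0,1])$ such that near each point of $K$ one of them is identically $1$. Put
\[ b_0=s,\qquad b_a=b_{a-1}\,(b_{a-1}^{-1}s_a)^{[\chi_a]}. \]
At any point at most $\dim M+1$ of these steps are nontrivial, so all of them are defined. Where $\chi_a\equiv1$ we have $b_a=s_a$, which is smooth, and later steps preserve smoothness. The last $b_a$ is the required section.
\end{proof}

In particular, the total space of a Witt bundle over a closed oriented manifold is a closed oriented smoothly stratified Witt space. It is triangulable by \cite{Gor78}.

\subsection{The analytic class}\label{sec.analytic}
As observed in \cite[\S7]{Part2}, the definition of $\Sigma(p)$ does not need a smooth base. We recall why, using an argument in the spirit of \cite{Hil89}. The group $\Diff(W)$ acts on the wedge cotangent bundle of $W$, so a partition of unity on $B$ gives a continuous family of metrics on the wedge cotangent bundles of the fibers. On a Witt space the exterior derivative $\mathrm d$ has a unique closed extension in $L^2$, and the resulting Hilbert complex has discrete spectrum \cite{Che80,ALMP12}. Both properties are invariant under quasi-isometries.

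In a local trivialization we therefore have one closed operator $\mathrm d$ and a norm continuous family of inner products. The orthogonal projections onto the fixed closed subspaces $\ker\mathrm d$ and $\operatorname{im}\mathrm d$ vary norm continuously. Hence so do the harmonic projections and the compact Green operators of $\mathrm d+\mathrm d^*$. The fiberwise signature operators thus form an unbounded Kasparov module, whose class does not depend on the metrics, by convexity. We put
\[ \Sigma(p)=2^{-\lfloor d/2\rfloor}[D^\sign_{X/B}]\in\KK_d(X,B),\qquad p^!_\an=\Sigma(p)\otimes-. \]
For smooth bundles this is the class of \cite{Part1}. If $g:B'\to B$ is a map of compact ENRs and $p':g^*X\to B'$ is the pullback, then
\begin{equation}\label{equ.basechange}
\Sigma(p)\otimes[g]=[\widetilde g]\otimes\Sigma(p'),\qquad\Sigma(p)\times1_T=\Sigma(p\times\id_T).
\end{equation}
Indeed, with pulled back metrics the two sides of each equation are given by the same module.

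For an oriented normally nonsingular inclusion $j:X\to Y$ of compact ENRs one sets, as in \cite{Part1,Part2},
\[ \Sigma(j)=\Sigma(\pi)^{-1}\otimes i!\in\KK_*(X,Y). \]
Here $i:E\nu\to Y$ is the tubular neighborhood, and $\Sigma(\pi)\in\KK_*(E\nu,X)$ is the invertible normalized signature class of the projection $\pi:E\nu\to X$.

\section{Compatibility of analytic and topological Gysin classes}\label{sec.compat}

Throughout this section $p:X\to B$ is a Witt bundle with $d$-dimensional fiber, and $M$, $\iota$, $g$ are as in Lemma~\ref{lem.detect}. We write $q:V=g^*X\to M$ for the pullback, which we take to be smooth by Lemma~\ref{lem.smoothing}.

\subsection{The topological Gysin class}

\begin{prop}\label{prop.Deltap}
There is a unique class $\Delta(p)\in h^{-d}(X\to B)$ with the following property. For every stably Witt space $P$ and every map $e:P\to B$, the space $e^*X$ is stably Witt and
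\begin{equation}\label{equ.characterize}
e^*\Delta(p)\cdot\Delta(P)=\Delta(e^*X).
\end{equation}
The class is already determined by the case $e=g$.
\end{prop}

\begin{proof}
By \eqref{equ.pd} there is a unique $u\in h^{-d}(V\to M)$ with $u\cdot\Delta(M)=\Delta(V)$. The case $e=g$ forces $g^*\Delta(p)=u$, hence $\Delta(p)=\iota^*u$. We take this as the definition.

Given $e$, consider the graph $j=(\iota e,\id):P\to M\times P$. The exponential map of $M$ makes it normally nonsingular, with normal bundle $(\iota e)^*TM$ of even rank. Its preimage under the bundle $q\times\id_P$ is the inclusion $j':e^*X\to V\times P$. By the covering homotopy theorem, $j'$ has a tubular neighborhood lying over that of $j$, so that $\Delta(j')=(q\times\id)^*\Delta(j)$. Proposition~\ref{prop.stable} shows that $e^*X$ is stably Witt. Using that proposition and \eqref{equ.commute}, we get
\begin{align*}
e^*\Delta(p)\cdot\Delta(P)&=j^*u_P\cdot\Delta(j)\cdot\bigl(\Delta(M)\times\Delta(P)\bigr)\\
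&=\Delta(j')\cdot u_P\cdot\bigl(\Delta(M)\times\Delta(P)\bigr)\\
&=\Delta(j')\cdot\bigl(\Delta(V)\times\Delta(P)\bigr)=\Delta(e^*X).\qedhere
\end{align*}
\end{proof}

\begin{defn}
The \emph{topological Gysin map} of $p$ is
\[ p^!_\topo=\Delta(p)\cdot-:\KO^\topo_*(B)\hf\lra\KO^\topo_{*+d}(X)\hf . \]
\end{defn}

No analysis enters this definition. If $B$ is a closed oriented PL Witt space, the case $e=\id$ of \eqref{equ.characterize} reads $p^!_\topo\Delta(B)=\Delta(X)$. We check that the definition extends the earlier one.

\begin{prop}
Suppose that $W$ is a smooth manifold and that the structure group of $p$ reduces to a compact Lie group. Then $p^!_\topo$ is the topological Gysin map of \cite[\S7.1]{Part2}.
\end{prop}

\begin{proof}
That map is defined by \eqref{equ.cap}, with $\theta$ the Sullivan class of a fiberwise tubular neighborhood of a fiberwise embedding $X\subset\real^s\times B$. Since the neighborhood is fiberwise, it pulls back to a tubular neighborhood of $j:V\to\real^s\times M$, and the Thom class of the latter represents $g^*\theta$. By Proposition~\ref{prop.stable}(ii),
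\[ g^*\theta\cdot\Delta(M)=\Delta(j)\cdot\Delta(\real^s\times M)=\Delta(V). \]
Hence $\theta=\Delta(p)$.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{thm.main}
For every Witt bundle $p:X\to B$ with $d$-dimensional fiber,
\[ \Sigma(p)=\Lambda\Delta(p)\quad\text{in}\quad\KK^d(C(X),C(B))\hf . \]
In particular the diagram
\[ \xymatrix{
\KO^\topo_*(B)\hf\ar[d]_{p^!_\topo}\ar[r]^-\lambda&\K^\an_*(B)\hf\ar[d]^{p^!_\an}\\
\KO^\topo_{*+d}(X)\hf\ar[r]^-\lambda&\K^\an_{*+d}(X)\hf
} \]
commutes. Likewise $\Sigma(j)=\Lambda\Delta(j)$ for every oriented normally nonsingular inclusion $j$ of compact ENRs.
\end{thm}

\begin{proof}
Put $e=(g,\id):M\to B\times M$. The pullback of $p\times\id_M$ along $e$ is $q$, and $e^*(\Delta(p)_M)=g^*\Delta(p)$. We have
\begin{align*}
(\Sigma(p)\times1_M)\otimes e_*\sign_K(M)
&=\widetilde e_*\bigl(\Sigma(q)\otimes\sign_K(M)\bigr)&&\text{by \eqref{equ.basechange}}\\
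&=\widetilde e_*\sign_K(V)&&\text{by \eqref{equ.preserve}}\\
&=\lambda\,\widetilde e_*\Delta(V)&&\text{by \eqref{equ.absolute}}\\
&=\lambda\,\widetilde e_*\bigl(g^*\Delta(p)\cdot\Delta(M)\bigr)&&\text{by \eqref{equ.characterize}}\\
&=\lambda\bigl(\Delta(p)_M\cdot e_*\Delta(M)\bigr)&&\text{by the projection formula}\\
&=(\Lambda\Delta(p)\times1_M)\otimes e_*\sign_K(M)&&\text{by \eqref{equ.Lambda} and \eqref{equ.absolute}.}
\end{align*}
Lemma~\ref{lem.detect} gives $\Sigma(p)=\Lambda\Delta(p)$. The diagram commutes by \eqref{equ.Lambda} with $T=\pt$.

Now let $j:B\to Y$ have normal bundle $\pi:E\nu\to B$. Formula \eqref{equ.explicit} with $s=0$ gives $\Lambda\Delta(j)=[[\gamma\Delta(\nu)]]_\pi\otimes i!$. So it suffices to show that
\[ [[\gamma\Delta(\nu)]]_\pi\otimes\Sigma(\pi)=1 . \]
Let $p$ be the sphere bundle $S(\nu\oplus1)\to B$, with zero section $z$. The class $\Sigma(\pi)$ is the restriction of $\Sigma(p)$ to the open subset $E\nu$. The left hand side is therefore $\Lambda\Delta(z)\otimes\Sigma(p)$, which equals $\Lambda(\Delta(z)\cdot\Delta(p))$ by the first part. By \eqref{equ.characterize} and Proposition~\ref{prop.stable}(ii),
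\[ g^*\bigl(\Delta(z)\cdot\Delta(p)\bigr)\cdot\Delta(M)=\Delta(M). \]
Applying \eqref{equ.pd} and then $\iota^*$, we find $\Delta(z)\cdot\Delta(p)=1$.
\end{proof}

\begin{cor}\label{cor.index}
Embed $X$ in $\real^s\times B$ over $B$, with $s$ even, and let $\rho$ be a retraction of a neighborhood onto $X$. For every complex vector bundle $E$ over $X$, the family of signature operators twisted by $E$ has index
\[ \operatorname{Ind}(D^\sign_{X/B,E})=2^{\lfloor d/2\rfloor}\Susp^{-1}\bigl(\rho^*[E]\cup\gamma\Delta(p)\bigr)\in\K^{-d}(B)\hf . \]
\end{cor}

\begin{proof}
The index is $[E]\otimes[D^\sign_{X/B}]$. Insert Theorem~\ref{thm.main} and \eqref{equ.explicit}.
\end{proof}

\begin{cor}\label{cor.homeo}
Let $p:X\to B$ and $p':X'\to B$ be Witt bundles, possibly with different fibers. If $\eta:X\to X'$ is a homeomorphism over $B$ that preserves the orientations of the fibers, then $[\eta]\otimes\Sigma(p)=\Sigma(p')$.
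\end{cor}

\begin{proof}
By Proposition~\ref{prop.stable}(i), condition \eqref{equ.characterize} involves only the oriented topological bundle. So $\eta$ carries $\Delta(p)$ to $\Delta(p')$, and we apply $\Lambda$.
\end{proof}

\section{Composites of Witt bundles and inclusions}\label{sec.chains}

In this section the spaces $X_k$ are compact smoothly stratified pseudomanifolds. They need not be Witt or orientable. As in \cite{Part1}, a normally nonsingular inclusion is called \emph{smooth} if its normal bundle is smooth and its tubular neighborhood is a stratified diffeomorphism onto its image.

\begin{defn}
A \emph{chain} for a map $f:X\to Y$ is a factorization
\[ X=X_0\xrightarrow{\ f_1\ }X_1\lra\cdots\xrightarrow{\ f_l\ }X_l=Y \]
in which every $f_k$ is a smooth Witt bundle or a smooth oriented normally nonsingular inclusion.
\end{defn}

Every $f_k$ sends regular points to regular points. Near a regular point of $X$, a chain converts a local orientation of $Y$ into one of $X$. We call this rule the \emph{orientation} of $f$ induced by the chain.

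\begin{thm}\label{thm.chains}
The classes
\[ \Delta(f)=\Delta(f_1)\cdots\Delta(f_l)\in h^*(X\to Y),\qquad\Sigma(f)=\Sigma(f_1)\otimes\dots\otimes\Sigma(f_l)\in\KK_*(X,Y) \]
depend only on $f$ and its orientation. They are functorial under composition of oriented maps that admit a chain, and $\Sigma(f)=\Lambda\Delta(f)$.
\end{thm}

The proof occupies the rest of the section.

\subsection{Transversality through flows}
A function on a smoothly stratified space is \emph{smooth} if its lift to the resolution is smooth. There are smooth partitions of unity. A \emph{stratified vector field} is a smooth vector field on the resolution that is tangent to each boundary hypersurface $H$ and projects along $\phi_H$. Equivalently, its local flow consists of stratified diffeomorphisms. Such fields form a module over the smooth functions, act on smooth functions, and induce vector fields on the strata. A stratified vector field on one factor of a product gives one on the product, as is seen from its flow.

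There are finitely many stratified vector fields $\xi_1,\dots,\xi_N$ on $Y$ whose values at every point span the tangent space of its stratum. Indeed, in a chart $\real^a\times C(Z)$ we can take the coordinate fields, the radial field $r\partial_r$, and a spanning family on $Z$, which exists by induction on the depth. We then cut off and use compactness. For $t\in\real^N$, let $\psi_t:Y\to Y$ be the composite of the time $t_a$ flows of the $\xi_a$. Given a chain, put
\[ F_k:X_k\times\real^N\lra Y,\qquad F_k(x,t)=\psi_t^{-1}\bigl(f_l\cdots f_{k+1}(x)\bigr). \]

\begin{lemma}\label{lem.transverse}
There is an open ball $O\subset\real^N$ about $0$ with the following property. Whenever $f_k$ is an inclusion, the product tubular neighborhood of $X_{k-1}\times O$ in $X_k\times O$ is isotopic, near the zero section and relative to it, to a tubular neighborhood on whose fibers $F_k$ is constant.
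\end{lemma}

\begin{proof}
Call a stratified vector field on an open subset of $X_k\times\real^N$ \emph{vertical} if $dF_k$ annihilates it on the regular part. We first prove the following by descending induction on $k$.
\begin{itemize}
\item[$(*)_k$] If $v$ is tangent to the stratum of $X_k$ at $x$, there is a vertical field near $(x,0)$ whose value at $(x,0)$ has $X_k$-component $v$.
\end{itemize}
For $k=l$, push the fields $\partial/\partial t_a$ forward by $(y,t)\mapsto(\psi_ty,t)$. The resulting fields are vertical, and their $Y$-components at $t=0$ are the $\xi_a$.

Assume $(*)_k$. If $f_k$ is a bundle, then locally $X_{k-1}=W\times X_k$, and we add a stratified field on $W$ to a field given by $(*)_k$. If $f_k$ is an inclusion, then locally $X_k=\real^r\times X_{k-1}$, with normal coordinates $n_1,\dots,n_r$. By $(*)_k$ there are vertical fields $\zeta_1,\dots,\zeta_r$ such that the matrix of smooth functions $(\zeta_an_b)$ is the identity at $(x,0)$. Multiplying by its inverse, we arrange that
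\begin{equation}\label{equ.dual}
\zeta_an_b=\delta_{ab}\quad\text{near }(x,0).
\end{equation}
Let $v$ be tangent to the stratum of $X_{k-1}$, and let $\zeta$ be a field for $v$ given by $(*)_k$. Then $\zeta-\sum(\zeta n_a)\zeta_a$ is vertical and has the same value at $(x,0)$. It annihilates the $n_a$, so it restricts to $X_{k-1}\times\real^N$. This proves $(*)_{k-1}$.

Now let $f_k$ be an inclusion. We use the method of Euler-like vector fields of Bursztyn, Lima and Meinrenken \cite{BLM19}. Identify the product tubular neighborhood with the normal bundle. Let $\pi$ be its projection, $\kappa_s$ multiplication by $s$, and $\mathcal E_0$ its Euler field. Each local field $\sum n_a\zeta_a$ is vertical and vanishes on the zero section. By \eqref{equ.dual}, its normal components agree with those of $\mathcal E_0$ up to $O(|n|^2)$, and this remains true in any other trivialization. A partition of unity gives a field $\mathcal E$ with these three properties on a neighborhood of $X_{k-1}\times\{0\}$.

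By Taylor's theorem on the resolution,
\[ R_s=s^{-1}(\kappa_s^*\mathcal E-\mathcal E_0),\qquad0<s\leq1, \]
extends smoothly to $s=0$ as a family of stratified vector fields vanishing on the zero section. For a small ball $O$, its flow $\varphi_s$ is therefore defined for $0\leq s\leq1$ near $X_{k-1}\times O$, and it fixes this set. On the regular part, $\partial_s(F_k\kappa_s)=s^{-1}d(F_k\kappa_s)(\mathcal E_0)$, so that
\[ \partial_s(F_k\kappa_s)+d(F_k\kappa_s)(R_s)=s^{-1}d(F_k\kappa_s)(\kappa_s^*\mathcal E)=0 . \]
Thus $F_k\kappa_s\varphi_s$ is independent of $s$ on the regular part, and by density everywhere. This gives $F_k\varphi_1=F_k\pi$. The restriction of $\varphi_1$ to a small disc bundle is the required tubular neighborhood.
\end{proof}

\subsection{Proof of Theorem \ref{thm.chains}}
For each chain, Theorem~\ref{thm.main} and Proposition~\ref{prop.Lambda} give $\Sigma(f)=\Lambda\Delta(f)$. Functoriality will follow by concatenating chains. So it suffices to show that two chains inducing the same orientation of $f$ have the same topological classes $\theta,\theta'\in h^*(X\to Y)$.

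Choose $O$ as in Lemma~\ref{lem.transverse} for both chains. Choose $M$, $\iota$, $g$ for $Y$ as in Lemma~\ref{lem.detect}, and put
\[ G:O\times M\lra Y,\qquad G(t,m)=\psi_t(g(m)). \]
The pullback of the first chain along $G$ consists of the spaces
\[ P_k=G^*X_k=\{(x,t,m)\in X_k\times O\times M: F_k(x,t)=g(m)\},\qquad P_l=O\times M. \]
If $f_k$ is a bundle, then $P_{k-1}\to P_k$ is its pullback along $P_k\to X_k$. If $f_k$ is an inclusion, the tubular neighborhood of Lemma~\ref{lem.transverse} is a map over $Y$, so it pulls back to a tubular neighborhood of $P_{k-1}$ in $P_k$. Its Thom class is the pullback of $\Delta(f_k)$, since isotopic tubular neighborhoods have the same Thom class. Descending induction, using Propositions~\ref{prop.stable}(ii) and \ref{prop.Deltap}, shows that every $P_k$ is stably Witt and that
\begin{equation}\label{equ.Pzero}
G^*\theta\cdot\Delta(O\times M)=\Delta(P_0).
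\end{equation}
The same holds for $\theta'$, and the space $P_0=G^*X$ depends only on $f$.

We check that the two chains give $P_0$ the same orientation. Regard $X_k\times O$ as a space over $Y$ by means of $F_k$. For $k=l$ it is isomorphic to $O\times Y$. Using local trivializations of the bundles and of the tubular neighborhoods of Lemma~\ref{lem.transverse}, we see inductively that every point of $X\times O$ has a neighborhood $A$ with an open embedding
\[ \real^b\times A\lra W'\times Y \]
over $Y$. Here $W'$ is the product of a Euclidean space and the fibers of the bundles in the chain. Since the base is always the last factor, $W'$ can be oriented so that, after pullback to any oriented manifold over $Y$, the product orientation induces the orientation given by the chain. We may use the same $A$ and $b$ for both chains. Each chain then orients the fibers of $\real^b\times A\to Y$, and it suffices to compare these orientations.

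The points that are regular in their fiber for both embeddings form an open set, which is dense in every fiber. On this set the two orientations differ by a locally constant sign. Over the regular part of $Y$ the sign is $+1$, because the chains induce the same orientation of $f$, hence of $f\times\id_O$, and isotopies of tubular neighborhoods do not change orientations. The points over the regular part of $Y$ are dense, so the sign is $+1$ everywhere.

By Proposition~\ref{prop.stable}(i), the right hand side of \eqref{equ.Pzero} is now the same for both chains. Let $O_0\subset O$ be a smaller ball about $0$. The part of $P_0$ over $O_0$ is relatively compact, so \eqref{equ.pd} gives $G^*\theta=G^*\theta'$ over $O_0\times M$. The map $y\mapsto(0,\iota y)$ is a section of $G$, and pulling back along it gives $\theta=\theta'$. \qed

\section{The case of topological tubular neighborhoods}\label{sec.example}

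By Corollary~\ref{cor.homeo}, the Gysin class of a Witt bundle is a topological invariant. We finish by showing that the Gysin class of an inclusion is not. Thus the smoothness of the inclusions cannot be dropped from Theorem~\ref{thm.chains}, even for $l=1$. In the topological setting of \cite[Def.~5.1]{Part2}, the tubular neighborhood has to be regarded as part of the data.

\begin{thm}\label{thm.example}
Let $X$ be the suspension of $S^3\times S^6$, and let $j:X\to Y=S^{12}\times X$ be the inclusion of a slice. Besides the product tubular neighborhood, $j$ has a topological tubular neighborhood that induces the same orientation and whose normal bundle $\nu$ satisfies $p_1(\nu)\neq0$ in $H^4(X;\rat)$. The two neighborhoods give different topological Gysin maps and different analytic Gysin maps.
\end{thm}

\begin{proof}
Put $L=S^3\times S^6$. It has odd dimension, so $X$ and $Y$ are Witt spaces. The third homotopy group of the space of self-maps of $S^6$ is a quotient of $\pi_9(S^6)$, hence finite. We can therefore choose a smooth map $\alpha:S^3\to\SO(7)$, nonzero in $\pi_3\SO(7)=\intg$, such that the diffeomorphism $\eta(x,y)=(x,\alpha(x)y)$ of $L$ is homotopic to the identity.

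The embeddings $z\mapsto(0,\eta z)$ and $z\mapsto(0,z)$ of $L$ in $\real^{12}\times L$ are homotopic, hence isotopic by general position. By isotopy extension and the uniqueness of smooth tubular neighborhoods, $\id\times\eta$ is isotopic with compact support to a diffeomorphism $H$ of $\real^{12}\times L$ such that
\[ H(v,z)=(\beta(z)v,z)\qquad\text{for }|v|<\epsilon, \]
for some $\beta:L\to\SO(12)$ and $\epsilon>0$. Let $\nu$ be the bundle over $X$ with clutching function $\beta$.

We show that $p_1(\nu)\neq0$ rationally. The mapping torus $T_\eta$ is the sphere bundle of the rank $7$ bundle over $S^3\times S^1$ with monodromy $\alpha$. That bundle has nonzero rational $p_1$, and the fiber $S^6$ is $5$-connected, so $p_1(T_\eta)\neq0$. The mapping torus $T_H$ is diffeomorphic to $\real^{12}\times T_\eta$. It contains the stably parallelizable manifold $L\times S^1$, and the inclusion is a homotopy equivalence. Hence the normal bundle of $L\times S^1$ has nonzero rational $p_1$. This normal bundle has monodromy $\beta$, so it is a pullback of $\nu$, which proves the claim.

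Let $CL$ be the closed cone, with radial coordinate $r\in[0,1]$. Define a map of $\real^{12}\times CL$ to itself by
\[ \widehat H(v,[r,z])=(rv',[r,z']),\qquad\text{where }(v',z')=H(v/r,z), \]
for $r>0$, and by the identity for $r=0$. Outside a compact set $H$ does not change the first coordinate. So $|rv'-v|$ is at most a constant times $r$, and $\widehat H$ is continuous. The same construction applied to $H^{-1}$ gives a continuous inverse. The homeomorphism $\widehat H$ is the identity on $\{0\}\times CL$ and equals $H$ at $r=1$.

Map the open $\epsilon$-disc bundle of $\nu$ to $\real^{12}\times X\subset Y$ by $\widehat H$ over the upper cone and by the identity over the lower cone. The two definitions agree over the equator, by the choice of clutching function. We obtain an open embedding that extends $j$, that is, a tubular neighborhood with normal bundle $\nu$. It agrees with the product neighborhood over the lower cone, so it induces the same orientation and the same Thom class in ordinary cohomology.

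The two Sullivan classes in $h^{12}(Y,Y\setminus X)$ differ by multiplication with a unit $u\in h^0(X)$. The Pontrjagin character of $\Delta(\nu)$ is the ordinary Thom class times the inverse of the Hirzebruch class of $\nu$ \cite{Sul71,MM79}. Hence $\operatorname{ph}(u)=1-\tfrac13p_1(\nu)+\cdots$, and $u\cap a\neq a$ for some $a\in h_*(X)$. The Gysin map of the product neighborhood is onto, and the other Gysin map is its composite with $u\cap-$. So the topological Gysin maps differ. Finally, $\lambda$ is injective in each degree, because realification is a left inverse of $c$ up to a factor $2$. By Theorem~\ref{thm.main}, the analytic Gysin maps differ as well.
\end{proof}

\end{document}
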